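\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bzeta}{{\boldsymbol{\zeta}}}
\newcommand{\bfeta}{{\boldsymbol{\eta}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}

\title{Eigenfunctions of the monodromy matrix for the $SL(2,\mathbb{C})$ magnet\\ by changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derkachov and Manashov expressed the eigenfunctions of the entries of the $SL(2,\CC)$ monodromy matrix as
iterated integrals and found their scalar products (Sklyanin's measure). We give a short self-contained proof
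of this result for all four entries, convergence included. Fractional linear substitutions and the Fourier
transform take the place of the $\mathcal{R}$-matrix, the star--triangle relation and the diagram technique.
\end{abstract}

\section{Introduction}

An integrable spin chain without a pseudovacuum is usually solved by Sklyanin's Separation of
Variables~\cite{Skl}. The first step of this method is to diagonalize one entry of the monodromy matrix and to
normalize its eigenfunctions. For the noncompact $SL(2,\CC)$ magnet the problem comes from high-energy
scattering in gauge theories, where both the entry $B$ \cite{L93,FK} and the entry $D$ \cite{L09} are needed.

The eigenfunctions of $B$ were found by Derkachov, Korchemsky and Manashov~\cite{DKM}. Derkachov and
Manashov~\cite{DM} treated all four entries. They derive the eigenvalue equations from the factorized
$\mathcal{R}$-matrix. The permutation symmetry and the scalar products come from four exchange relations, two
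for $A$ and two for $B$, which are checked by transforming Feynman diagrams. Manashov~\cite{M} supplied the
analysis which makes such calculations rigorous and also proved completeness, a question left open
in~\cite{DM}. Antonenko, Derkachov and Valinevich~\cite{ADV} replaced the diagrams for the $A$-system by an
algebra of $\mathcal{R}$- and $Q$-operators. Each of these proofs is built on the star--triangle relation and
its consequences, and each proves the permutation symmetry by a separate argument.

Here we prove the theorem of Ref.~\cite{DM} with three substitutions.
\begin{itemize}
\item A M\"obius involution gives the only exchange relation that we use.
\item An affine substitution shows that the $A$-system is reproduced by the Fourier transform. It also reduces
the eigenvalue equations to one integration by parts.
\item A M\"obius map of the momenta turns the $B$-system for $N$ sites into the $A$-system for $N-1$ sites.
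Hence only one scalar product has to be calculated.
\end{itemize}
The permutation symmetry is a corollary of this scalar product. The only special integrals taken from the
literature are the complex beta integral and the Fourier transform of a power.

Several ingredients are borrowed. We pass through the matrix element of the shift operator. Its value, and the
idea of finding it recursively with a Baxter operator, are due to Derkachov, Manashov and
Valinevich~\cite{DMV}, who used diagrams. Orthogonality is extracted from regularized scalar products
in~\cite{M,ADV}, and we use the Cauchy determinant at this step as in~\cite{BDKK}. The proof of convergence by
positivity follows~\cite{M}. Deducing the eigenvalue from one zero and symmetry goes back to~\cite{DKM}, and the
affine form of the kernel to~\cite{D99}. The self-duality is an instance of Lipatov's duality~\cite{L98}; see
also~\cite{DKM13} for dual conformal symmetry. The involution is a classical symmetry of hypergeometric
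integrals, and our use of it is modelled on the substitutions known for the Toda chain and for Whittaker
functions~\cite{PG,OSZ}.

Sect.~\ref{sect:prelim} contains the definitions, the theorem and the exchange relation. In
Sect.~\ref{sect:iter} we prove convergence, pass to momentum space and reduce the eigenvalue equations to the
permutation symmetry. The scalar products and the symmetry are obtained in Sect.~\ref{sect:measure}, and
Sect.~\ref{sect:summary} is a summary. The Appendix lists the formulae for gamma functions that we use.

\section{Preliminaries}\label{sect:prelim}

The Hilbert space of the chain is $\mathbb{H}_N=L_2(\CC^N)$ with the Lebesgue measure
$d\bz=d^2z_1\ldots d^2z_N$. Every site carries the unitary principal series representation with spins
\[
s=\frac{1+n_s}{2}+i\nu_s,\qquad \bar s=\frac{1-n_s}{2}+i\nu_s,\qquad 2n_s\in\mathbb{Z},\quad \nu_s\in\mathbb{R}.
\]

\subsection{$L$ operators and monodromy matrices}

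With $\partial_k=\partial/\partial z_k$ put
\[
L_k(u)=u+i\begin{pmatrix} z_k\partial_k+s&-\partial_k\\ z_k^2\partial_k+2sz_k&-z_k\partial_k-s\end{pmatrix},
\qquad
L_1(u)\ldots L_N(u)=\begin{pmatrix}A_N(u)&B_N(u)\\ C_N(u)&D_N(u)\end{pmatrix}.
\]
The entries are polynomials in $u$, and
\begin{equation}\label{leading}
A_N(u)=u^N+\ldots,\qquad B_N(u)=-iu^{N-1}(\partial_1+\ldots+\partial_N)+\ldots.
\end{equation}
The anti-holomorphic operators $\bar A_N(\bar u),\ldots$ are obtained by putting bars on $u$, $z_k$ and $s$.

\subsection{Layer operators and the theorem}

A separated variable is a pair
\[
x=-\frac{in}{2}+\nu,\qquad \bar x=\frac{in}{2}+\nu,\qquad n\in\mathbb{Z}+n_s .
\]
We write $\sigma(x)=\operatorname{Im}\nu$ and always assume $|\sigma(x)|<1/2$. We call $x$ \emph{real} if
$\sigma(x)=0$. As usual $[z]^\alpha=z^\alpha\bar z^{\bar\alpha}$, where $\bar\alpha$ is obtained from $\alpha$ by
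putting bars on the spin and the separated variables. In particular $[-1]^\alpha=(-1)^{\alpha-\bar\alpha}$. Let
$e(z)=e^{i(z+\bar z)}$, $a(\alpha)=\Gamma(1-\bar\alpha)/\Gamma(\alpha)$ and
\[
K_x(z,z'|w)=[z-z']^{1-2s}\,[w-z]^{s-1+ix}\,[w-z']^{s-1-ix},\qquad r(x)=a(s+ix)\,a(\bar s-i\bar x).
\]
The layer operators of Ref.~\cite{DM} are
\[
[\Lambda_N(x)f](\bz)=r(x)^{N-1}\int d\bw\prod_{k=1}^{N-1}K_x(z_k,z_{k+1}|w_k)\,f(\bw),\qquad
\tilde\Lambda_N(x)=[z_N]^{ix-s}\Lambda_N(x),
\]
where $\bw\in\CC^{N-1}$. The functions to be studied are
\begin{equation}\label{defPsi}
\begin{aligned}
\Psi_A(\bx)&=\tilde\Lambda_N(x_1)\ldots\tilde\Lambda_2(x_{N-1})\,[z_1]^{ix_N-s}, &\qquad \Psi_D&=J\Psi_A,\\
\Psi_B(p,\bx)&=|p|^{N-1}\Lambda_N(x_1)\ldots\Lambda_2(x_{N-1})\,e(pz_1), & \Psi_C&=J\Psi_B .
\end{aligned}
\end{equation}
Here $p\neq0$ and $[Jf](\bz)=\prod_k[z_k]^{-2s}f(1/z_1,\ldots,1/z_N)$ is the unitary inversion.

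Let $M$ be the number of the variables $x_k$, so that $M=N$ for $S=A,D$ and $M=N-1$ for $S=B,C$. Put
$\int\DD_S\bx=\prod_{k=1}^M\sum_{n_k}\int d\nu_k$, and let $\delta_S(\bx-\bx')$ be the average of
$\prod_k\delta_{n_kn'_k}\delta(\nu_k-\nu'_k)$ over the $M!$ permutations of $\bx'$. For $S=B,C$ the symbols
$\DD_S\bx$ and $\delta_S$ also include $d^2p$ and $\delta^2(p-p')$, respectively.

\begin{theorem}[\cite{DM}]
Let the variables $x_k$ be real.
\begin{enumerate}
\item[(i)] The integral $\Psi_A$ converges absolutely for almost all $\bz$. Both $\Psi_A$ and the oscillatory
integral $\Psi_B$ define tempered distributions.
\item[(ii)] Each $\Psi_S$ is symmetric in $x_1,\ldots,x_M$. In the sense of distributions
\[
A_N(u)\Psi_A=\prod_{k=1}^N(u-x_k)\,\Psi_A,\qquad B_N(u)\Psi_B=p\prod_{k=1}^{N-1}(u-x_k)\,\Psi_B,
\]
and likewise in the anti-holomorphic sector. The same equations hold for $D_N,\Psi_D$ and for $C_N,\Psi_C$ in
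the domain $z_1\cdots z_N\ne0$ of the inversion.
\item[(iii)] $\langle\Psi_S(\bx')|\Psi_S(\bx)\rangle=\mu_S(\bx)^{-1}\delta_S(\bx-\bx')$,
where\footnote{The factorials compensate the one contained in $\delta_S$. They are not displayed in the preprint
of~\cite{DM} which we follow, but they are present in~\cite{DMV}.}
\[
\mu_{A,D}=\frac{\pi^{-N^2}}{N!\,(2\pi)^N}\prod_{j<k}(x_j-x_k)(\bar x_j-\bar x_k),\qquad
\mu_{B,C}=\frac{2\pi^{-N^2}}{(N-1)!\,(2\pi)^N}\prod_{j<k}(x_j-x_k)(\bar x_j-\bar x_k).
\]
\end{enumerate}
\end{theorem}

Statement (iii) means the following. Let $\varphi,\chi$ be continuous with compact support (away from $p=0$).
Then the wave packet $\Psi_S[\varphi]=\int\DD_S\bx\,\mu_S\,\varphi\,\Psi_S$ belongs to $\mathbb{H}_N$, and
\begin{equation}\label{packets}
\langle\Psi_S[\chi]\,|\,\Psi_S[\varphi]\rangle=\int\DD_S\bx\;\mu_S\,\chi^*\varphi^{\rm sym},
\end{equation}
where $\varphi^{\rm sym}$ is the average of $\varphi$ over permutations. We do not assume that $\varphi,\chi$
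are symmetric.

\subsection{Exchange relation}

For a function $f$ of separated variables, $f^\dagger$ denotes the holomorphic continuation of its complex
conjugate from real values of these variables. Thus $r^\dagger=1/r$ and
\[
K^\dagger_y(z,z'|v)=[z-z']^{2s-1}\,[v-z]^{-s-iy}\,[v-z']^{-s+iy}.
\]
We need the Baxter operator called $\mathcal{Q}_A$ in~\cite{DM} and a beta integral,
\[
[Q_N(y)f](\bv)=\int d\bz\prod_{k=1}^NK^\dagger_y(z_k,z_{k+1}|v_k)\,f(\bz),\qquad
b(x,y)=\int d^2t\,[t]^{s-1+ix}[1-t]^{-s-iy},
\]
where $z_{N+1}=0$ and $Q_0=1$. The integral $b$ converges for $\sigma(x)>\sigma(y)$. We claim that in this case
\begin{equation}\label{exchange}
Q_N(y)\,\tilde\Lambda_N(x)=b(x,y)\,\tilde\Lambda_N(x)\,Q_{N-1}(y),
\end{equation}
in the sense that the kernels agree almost everywhere. The reason is the identity
\begin{multline}\label{four}
\int d^2z\,[w-z]^{s-1-ix}[w'-z]^{s-1+ix}[v-z]^{-s+iy}[v'-z]^{-s-iy}\\
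=\left[\frac{v'-w'}{v-w}\right]^{i(x-y)}\int d^2\zeta\;K_x(v,v'|\zeta)\,K^\dagger_y(w,w'|\zeta),
\end{multline}
valid for four points in general position.

To prove it, apply the M\"obius involution which interchanges $w\leftrightarrow v'$ and $w'\leftrightarrow v$.
Put $d=v-v'-w+w'$ and $c=(w'v-wv')/d$. Then
\begin{equation}\label{centre}
\begin{aligned}
w-c&=(w-w')(v-w)/d, &\qquad w'-c&=(w-w')(v'-w')/d,\\
v-c&=(v-v')(v-w)/d, & v'-c&=(v-v')(v'-w')/d,
\end{aligned}
\end{equation}
and the involution is $(z-c)(\zeta-c)=\kappa$ with $\kappa=(w-c)(v'-c)=(w'-c)(v-c)$. If $\xi$ is one of the four
points and $\tilde\xi$ is its image, then
\[
\xi-z=(\xi-c)\,\frac{\zeta-\tilde\xi}{\zeta-c},\qquad d^2z=[\kappa]\,[\zeta-c]^{-2}\,d^2\zeta .
\]
The four exponents $\alpha_\xi$ in~\eqref{four} add up to $-2$, so the powers of $\zeta-c$ cancel. What remains
is $\int d^2\zeta\prod_\xi[\zeta-\tilde\xi]^{\alpha_\xi}$ multiplied, in view of~\eqref{centre}, by
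\[
[\kappa]\prod_\xi[\xi-c]^{\alpha_\xi}=[w-w']^{2s-1}\,[v-v']^{1-2s}\left[\frac{v'-w'}{v-w}\right]^{i(x-y)} .
\]
This is~\eqref{four}.

In the kernel of the l.h.s.\ of~\eqref{exchange} the powers of $z_k-z_{k+1}$, $k<N$, cancel. With $w_N=0$ the
kernel equals $r(x)^{N-1}[-1]^{s+ix}[v_N]^{-s+iy}$ times
\[
\int d\bz\prod_{k=1}^N[w_k-z_k]^{s-1+ix}[v_k-z_k]^{-s-iy}
\prod_{k=1}^{N-1}[w_k-z_{k+1}]^{s-1-ix}[v_k-z_{k+1}]^{-s+iy}.
\]
The $N$ integrals are independent. The one over $z_1$ is $[-1]^{s+ix}[v_1-w_1]^{i(x-y)}b(x,y)$. The one over
$z_{k+1}$ is~\eqref{four} for the points $w_k,w_{k+1},v_k,v_{k+1}$. The powers of $v_k-w_k$ telescope to
$[v_N]^{i(x-y)}$, and we obtain the kernel of the r.h.s.\ of~\eqref{exchange}.

\section{Iterative construction of eigenfunctions}\label{sect:iter}

We abbreviate $\Psi_\bx=\Psi_A(\bx)$ and put
\[
\Phi_\bx=\Omega\,\Psi_\bx,\qquad \Omega(\bz)=\prod_{k=1}^N[z_k-z_{k+1}]^{2s-1},\qquad z_{N+1}=0 .
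\]
Note that $|\Omega|=1$. Let $\bz-h=(z_1-h,\ldots,z_N-h)$.

\subsection{Recurrence and convergence}

Assume that $\sigma(x_j)>\sigma(y_k)$ for all $j,k$. We first derive two formulae and then justify the order of
integration in them. Iteration of~\eqref{exchange} gives the first one,
\begin{equation}\label{Qeigen}
Q_N(y_1)\Psi_\bx=\prod_{j=1}^Nb(x_j,y_1)\,\Psi_\bx .
\end{equation}
The second one relates the integrals
\[
G_N(h)=\int d\bz\,\Psi^\dagger_\by(\bz-h)\,\Psi_\bx(\bz),\qquad
\tilde G_N(h)=\int d\bz\,\Phi^\dagger_\by(\bz-h)\,\Phi_\bx(\bz),\qquad h\neq0 .
\]
Both are homogeneous in $h$, so it is enough to calculate them for almost all $h$. Write $\bx=(x_1,\bx')$,
$\by=(y_1,\by')$ and insert the outer layer of $\Psi^\dagger_\by$ in $\tilde G_N$. Besides the kernels
$K^\dagger_{y_1}(z_k,z_{k+1}|v_k)$, $k<N$, the integrand contains the factor
\[
[z_N]^{2s-1}[z_N-h]^{-s-iy_1}=[-1]^{s+iy_1}[h]^{s-iy_1}K^\dagger_{y_1}(z_N,0|h).
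\]
The integral over $\bz$ is therefore~\eqref{Qeigen} at $v_N=h$, and
\[
\tilde G_N(h)=[-1]^{s+iy_1}[h]^{s-iy_1}\,r(y_1)^{1-N}\prod_{j=1}^Nb(x_j,y_1)
\int d\bv\;\Psi^\dagger_{\by'}(\bv-h)\,\Psi_\bx(\bv,h),\qquad \bv\in\CC^{N-1}.
\]
Now insert the outer layer of $\Psi_\bx$. The integral over $\bv$ is the conjugate of~\eqref{Qeigen} for $N-1$
sites, shifted by $h$. Since $b^\dagger(y,x)=b(x,y)$, we get
\begin{equation}\label{rec}
\tilde G_N(h)=[-1]^{s+iy_1}[h]^{i(x_1-y_1)}\left(\frac{r(x_1)}{r(y_1)}\right)^{N-1}
\prod_{j=1}^Nb(x_j,y_1)\prod_{k=2}^Nb(x_1,y_k)\;G_{N-1}(h),
\end{equation}
where $G_{N-1}$ depends on $\bx',\by'$ and $G_0=1$.

Apart from the constants $r$, the modulus of any of our integrands is the same integrand taken at
$s=\bar s=1/2$, $x_j=\bar x_j=i\sigma(x_j)$, $y_k=\bar y_k=i\sigma(y_k)$. Mark this special case by a
superscript~$+$. Its integrands are positive, so \eqref{Qeigen} and~\eqref{rec} hold for it by Tonelli's
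theorem. Moreover $r=\Omega=1$ in this case. Hence $\tilde G^+_N=G^+_N$, and~\eqref{rec} gives
\begin{equation}\label{Gplus}
G^+_N(h)=|h|^{-2\sum_j(\sigma(x_j)-\sigma(y_j))}\prod_{j,k}b^+(x_j,y_k)<\infty .
\end{equation}
It follows that $\Psi^+_\bx$ is finite almost everywhere. Fubini's theorem now justifies \eqref{Qeigen}
and~\eqref{rec} in general.

For fixed generic $\bv$ the kernel of $Q^+_N$ is bounded below by a positive multiple of
$\prod_k(1+|z_k|)^{-2}$. Thus~\eqref{Qeigen} also implies
\begin{equation}\label{weight}
\int d\bz\;\Psi^+_\bx(\bz)\prod_{k=1}^N(1+|z_k|)^{-2}<\infty ,
\end{equation}
which proves (i) for $\Psi_A$. The integrand of $\Psi^+_\bx$ is convex in the numbers $\sigma(x_j)$, so on a cube
it is bounded by the sum of its values at the vertices. Consequently $\Psi_\bx$ is holomorphic in the $\nu_j$
with respect to the norm in~\eqref{weight}, and it grows at most polynomially in closed substrips of
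$|\sigma(x_j)|<1/2$. For the same reason $G_N$ and $\tilde G_N$ are holomorphic.

\subsection{$A$-system}

The substitution $w=tz+(1-t)z'$ gives
\begin{equation}\label{affine}
K_x(z,z'|w)\,d^2w=\omega_x(t)\,d^2t,\qquad \omega_x(t)=[t-1]^{s-1+ix}\,[t]^{s-1-ix}.
\end{equation}
Thus a layer operator averages a function over linear substitutions. To see what it does in momentum space,
label a plane wave by the partial sums of its momenta:
\[
E(\bzeta|\bz)=\prod_{k=1}^Ne\big((\zeta_{N+1-k}-\zeta_{N+2-k})z_k\big),\qquad
[\FF f](\bz)=\pi^{-N}\!\int d\bzeta\,E(\bzeta|\bz)f(\bzeta).
\]
Here $\zeta_{N+1}=0$, and $\zeta_1$ is the total momentum. The kernel $E$ is symmetric in $\bzeta$ and $\bz$, the
operator $\FF$ is unitary, and $[\FF^2f](\bz)=f(-\bz)$.

Let $\bfeta,\bw\in\CC^{N-1}$, $\eta_N=0$ and $w_k=t_kz_k+(1-t_k)z_{k+1}$. Collecting the coefficients of each
$z_k$ we find
\[
E(\bfeta|\bw)\,e(qz_N)=E(\bzeta|\bz),\qquad \zeta_1=\eta_1+q,\quad
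\zeta_{k+1}=t_{N-k}\,\eta_k+(1-t_{N-k})\,\eta_{k+1}.
\]
The momenta are mixed by the same rule as the coordinates. Reading~\eqref{affine} from right to left, we see
that in momentum space $\Lambda_N(x)$ has the kernel
\begin{equation}\label{momentum}
\delta^2(\zeta_1-\eta_1)\;r(x)^{N-1}\prod_{k=1}^{N-1}K_x(\eta_k,\eta_{k+1}|\zeta_{k+1}).
\end{equation}
By the Fourier integral~\eqref{fourier} for $[z_N]^{ix-s}$, the kernel of $\tilde\Lambda_N(x)$ is
$\pi^{-1}[i]^{ix-s}a(s-ix)$ times
\[
P_N(\bzeta|\bfeta)=[\zeta_1-\eta_1]^{s-1-ix}\;r(x)^{N-1}\prod_{k=1}^{N-1}K_x(\eta_k,\eta_{k+1}|\zeta_{k+1}).
\]
But $P_N$ is also the kernel of $\Omega\,\tilde\Lambda_N(-x)\,\Omega^{-1}$ in coordinate space. Indeed, the two
expressions consist of the same powers, and the signs produced by reversing $2(N-1)$ differences are absorbed
by $r(-x)=[-1]^{2s}r(x)$. Multiplying the layers we obtain the self-duality
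\begin{equation}\label{dual}
\Psi_\bx=\gamma(\bx)\,\FF\,\Phi_{-\bx},\qquad \gamma(\bx)=\prod_{j=1}^N[i]^{ix_j-s}\,a(s-ix_j).
\end{equation}

To justify this calculation, pair $\Psi_\bx$ with a Schwartz function and write all layers in the variables $t$.
For almost all $t$ the integrand is a product of $N$ powers of linear forms in $\bz$. The forms are triangular,
hence independent, and~\eqref{fourier} applies to each of them. The rest is the above change of variables from
$t,q$ to the momenta. By~\eqref{weight} the integral converges absolutely both before and after these steps.

\subsection{$B$-system}

The oscillatory integral $\Psi_B$ is understood in the same way: all layers are written in the variables~$t$,
and the plane wave is paired with a Schwartz function before the integration over $t$. We shall see that the
resulting integral converges absolutely. So $\Psi_B$ is the limit of the integrals with any cut-off in $t$.

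In momentum space $\Psi_B$ is a product of the kernels~\eqref{momentum} with $\eta_1=p$. The kernel $P_{N-1}$ has
the same form with this point at infinity, so we send $p$ to infinity. Put $\lambda_\zeta=1-\zeta/p$ and
$\hat\zeta=\zeta/\lambda_\zeta$. From $\zeta-\eta=\lambda_\zeta\lambda_\eta(\hat\zeta-\hat\eta)$ we get
\begin{align*}
K_x(\eta,\eta'|\zeta)&=[\lambda_\zeta]^{2s-2}[\lambda_{\eta'}]^{-s-ix}\;[\lambda_\eta]^{ix-s}\,
K_x(\hat\eta,\hat\eta'|\hat\zeta),\\
K_x(p,\eta'|\zeta)&=[\lambda_\zeta]^{2s-2}[\lambda_{\eta'}]^{-s-ix}\;[-1]^{s+ix}[p]^{ix-s}\,
[\hat\zeta-\hat\eta']^{s-1-ix}.
\end{align*}
Since $d^2\hat\zeta=[\lambda_\zeta]^{-2}d^2\zeta$, the operator
$[U_pf](\zeta_2,\ldots,\zeta_N)=\prod_{k\geq2}[\lambda_{\zeta_k}]^{2s-2}f(\hat\zeta_2,\ldots,\hat\zeta_N)$ is
unitary. The two formulae show that~\eqref{momentum} acts at fixed $p$ as
$r(x)[-1]^{s+ix}[p]^{ix-s}\,U_pP_{N-1}U_p^{-1}$. Therefore
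\begin{equation}\label{BA}
\Psi_B(p,\bx)=\theta(p,\bx)\;\pi^N\FF\Big[\delta^2(\zeta_1-p)\,[U_p\Phi_{-\bx}](\zeta_2,\ldots,\zeta_N)\Big].
\end{equation}
Here $\Phi_{-\bx}$ belongs to the chain of $N-1$ sites. The factor
$\theta=\prod_{j}|p|\,r(x_j)[-1]^{s+ix_j}[p]^{ix_j-s}$ is symmetric in $\bx$ and has modulus one for real $\bx$.

Finally, $|\lambda_\zeta|(1+|\hat\zeta|)\leq C(1+|\zeta|)$ locally uniformly in $p\neq0$. Hence $U_p$ preserves
the estimate~\eqref{weight}. This gives the absolute convergence and completes the proof of (i).

\subsection{Eigenvalue equations}\label{sect:eigen}

Let $x$ be real and $q\neq0$. Put $z_{12}=z_1-z_2$ and
\[
I(z_1,z_2)=\int d^2t\;\omega_x(t)\,e\big(q(tz_1+(1-t)z_2)\big).
\]
This is $e(qz_2)$ times the Fourier transform of $\omega_x$, a distribution in $z_{12}$. Integration by parts
gives
\begin{equation}\label{EPD}
\big((s-ix+z_{12}\partial_1)\partial_2-(s+ix)\partial_1\big)I
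=iq\int d^2t\;\partial_t\Big(t(1-t)\,\omega_x(t)\,e\big(q(tz_1+(1-t)z_2)\big)\Big)=0 .
\end{equation}
Let $\ell_k=(s-ix+z_k\partial_k,\,-\partial_k)$ be the first row of $-iL_k(x)$, and let $m=(-z_2,1)$. The second
row of $-iL_2(x)$ is $z_2\ell_2-(s+ix)m$. Hence
\[
-i\ell_1L_2(x)=(s-ix+z_{12}\partial_1)\,\ell_2+(s+ix)\,m\,\partial_1,\qquad
\ell_2(IF)=I\,\ell_2F-(\partial_2I)\,mF .
\]
If $F$ does not depend on $z_1$, the terms containing $m$ cancel by~\eqref{EPD}, and
\[
-i\ell_1L_2(x)\,(IF)=\tilde I\;\ell_2F,\qquad \tilde I=(s-ix+z_{12}\partial_1)I .
\]
Repeating this step along the chain, for functions $I_k(z_k,z_{k+1})$ of the same kind, we find
\[
\big(A_N(x),B_N(x)\big)\;I_1\cdots I_{N-1}\,f(z_N)=i^N\,\tilde I_1\cdots\tilde I_{N-1}\;\ell_Nf .
\]
The products make sense because, up to smooth factors, they are tensor products of distributions in the
independent variables $z_k-z_{k+1}$ and $z_N$.

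The first component of $\ell_N$ annihilates $f=[z_N]^{ix-s}$ and the second one annihilates $f=1$. By the momentum
representation, $\Psi_A$ and $\Psi_B$ are weakly convergent integrals of the products with these two $f$ and with
$x=x_1$. Thus $A_N(x_1)\Psi_A=0$ and $B_N(x_1)\Psi_B=0$.

The permutation symmetry, proved independently in Sect.~\ref{sect:measure}, allows us to replace $x_1$ by
any~$x_k$. By~\eqref{leading}, $A_N(u)\Psi_A$ and $B_N(u)\Psi_B$ are polynomials in $u$ with leading terms
$u^N\Psi_A$ and $p\,u^{N-1}\Psi_B$. For distinct $x_k$ we know all their zeros, and the equations in (ii) follow.
They extend to coinciding $x_k$ by continuity. The anti-holomorphic sector is treated in the same way.

\subsection{$C$ and $D$ systems}

Conjugation by $J$ interchanges $-\partial_k$ with $z_k^2\partial_k+2sz_k$ and changes the sign of
$z_k\partial_k+s$. It therefore swaps the rows and the columns of each $L_k$, so that $D_N=JA_NJ$ and
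$C_N=JB_NJ$. As $J$ is unitary, (ii) and (iii) for $D$ and $C$ follow from (ii) and (iii) for $A$ and $B$. The
substitution $w_k\to1/w_k$ gives $J\Lambda_N(x)=[z_1]^{-ix-s}[z_N]^{ix-s}\Lambda_N(x)J$, which is the layer form
of $\Psi_D$ and $\Psi_C$ written in~\cite{DM}.

\section{Scalar products and Sklyanin's measure}\label{sect:measure}

It remains to prove~\eqref{packets} and the permutation symmetry for $S=A,B$. We calculate $G_N(h)$ and let
$h\to0$.

\subsection{Matrix element of the shift}

Apply $\FF$ to~\eqref{dual}. By homogeneity $\Phi_{-\bx}(-\bz)=\prod_j[-1]^{s-ix_j}\Phi_{-\bx}(\bz)$, and
by~\eqref{dual} again $\Phi_{-\bx}=\gamma(-\bx)\,\Omega\,\FF\Phi_\bx$. With the help of~\eqref{aprop} this gives
\begin{equation}\label{twice}
\FF\Psi_\bx=[i]^{-2sN}\prod_{j=1}^Nr(x_j)\;\Omega\,\FF\Phi_\bx .
\end{equation}
Since $|\Omega|=1$, Plancherel's theorem leads to
\begin{equation}\label{GG}
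G_N(h)=\prod_{j=1}^N\frac{r(x_j)}{r(y_j)}\;\tilde G_N(h).
\end{equation}
In detail, let $\rho*f=\int d^2h\,\rho(h)f(\bz-h)$ for real $\rho\in C_0^\infty(\CC)$, and take all the numbers
$\sigma(x_j)$, $-\sigma(y_k)$ in the interval $(0,1/(2N))$. Then~\eqref{Gplus} is locally integrable in $h$. In
particular, the choice $\sigma(y_j)=-\sigma(x_j)$ shows that $\rho*\Psi_\bx$ and $\rho*\Phi_\bx$ belong to
$\mathbb{H}_N$. They still obey~\eqref{twice}, because $\FF$ turns the convolution into a multiplication.
Plancherel's theorem for these functions is~\eqref{GG} at the point $h'-h$, integrated against
$\rho'(h')\rho(h)$. As $\rho,\rho'$ are arbitrary, \eqref{GG} holds in this range. By analyticity it holds
whenever $\sigma(x_j)>\sigma(y_k)$ for all $j,k$.

Eq.~\eqref{GG} closes the recurrence~\eqref{rec}. Its solution is the formula of Ref.~\cite{DMV},
\begin{equation}\label{G}
G_N(h)=[h]^{i\sum_j(x_j-y_j)}\prod_{k=1}^N[-1]^{s+iy_k}\prod_{j,k=1}^N\frac{r(x_j)}{r(y_k)}\,b(x_j,y_k).
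\end{equation}

\subsection{$A$-system}

We drop the index $A$. Suppose first that $\varphi,\chi$ vanish for all but finitely many $(n_1,\ldots,n_N)$, are
entire in the $\nu_j$ and decrease rapidly in horizontal strips. Fix $0<\epsilon<1/(2N)$ and move the contours in
$\Psi[\varphi]$ to $\sigma(x_j)=\epsilon$. Then
\[
g(h)\equiv\int d\bz\;\Psi[\chi](\bz-h)^*\,\Psi[\varphi](\bz)
=\int_{\sigma=0}\!\DD\by\int_{\sigma=\epsilon}\!\DD\bx\;\mu(\by)\mu(\bx)\,\chi(\by)^*\varphi(\bx)\,G_N(h).
\]
By~\eqref{Gplus} these integrals converge absolutely, with a bound $C|h|^{-2N\epsilon}$ which is locally integrable.

For real $y$ the function $(x-y)\,b(x,y)$ is holomorphic and polynomially bounded in $|\sigma(x)|\leq\epsilon$
(see the Appendix). The polynomial $\mu(\bx)\mu(\by)$ contains the numerator of the Cauchy determinant
\[
\frac{\prod_{j<k}(x_j-x_k)(y_k-y_j)}{\prod_{j,k}(x_j-y_k)}
=\sum_{\tau\in S_N}\operatorname{sgn}\tau\prod_{j=1}^N\frac1{x_j-y_{\tau(j)}} .
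\]
So the integrand is a sum of $N!$ terms, and in each of them the variable $x_j$ meets only the simple pole
$x_j=y_{\tau(j)}$. Move all the contours down to $\sigma(x_j)=-\epsilon$. On the new contour
$|[h]^{ix_j}|=|h|^{2\epsilon}$, while at a pole this modulus is $1$. Hence only the $N$-fold residues survive as
$h\to0$.

For distinct $y_k$ these residues can be read off from~\eqref{G}. The factors $r$ cancel. By~\eqref{bprop} each
pole, together with its sign $[-1]^{s+iy_k}$, contributes $-2\pi i\cdot i\pi=2\pi^2$. The other factors $b$
combine in pairs, and the total is
\[
(2\pi^2)^N\prod_{j<k}b(y_j,y_k)\,b(y_k,y_j)
=\frac{(2\pi)^N\pi^{N^2}}{\prod_{j<k}(y_j-y_k)(\bar y_j-\bar y_k)}=\frac1{N!\,\mu(\by)} .
\]
Summing over $\tau$ we obtain
\begin{equation}\label{limit}
\lim_{h\to0}g(h)=\int\DD\by\;\mu\,\chi^*\varphi^{\rm sym}.
\end{equation}

Take $\chi=\varphi$ and let $\rho\geq0$ shrink to the delta function. Then $\rho*\Psi[\varphi]\to\Psi[\varphi]$
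locally in $L_1$, while $\|\rho*\Psi[\varphi]\|^2=\int d^2h\,d^2h'\rho(h)\rho(h')g(h'-h)$ stays bounded
by~\eqref{limit}. Fatou's lemma gives $\Psi[\varphi]\in\mathbb{H}_N$. Translations are continuous in
$\mathbb{H}_N$, so~\eqref{limit} is the required formula~\eqref{packets}.

A continuous function with compact support is the limit, both in $L_1(\mu)$ and in $L_2(\mu)$, of its
convolutions in $\nu$ with narrow Gaussians. These convolutions belong to the class just considered. The
corresponding wave packets converge locally in $L_1$, because $|\Psi_\bx|\leq\Psi^+_0$ for real $\bx$, and they
converge in $\mathbb{H}_N$ by~\eqref{packets}. This proves (iii) for $S=A$.

Finally, apply~\eqref{packets} to $\varphi-\varphi\circ\tau$, where $\tau$ is a permutation. The symmetrization of
this function is zero, so its wave packet vanishes for every $\varphi$. Since $\Psi_\bx$ is continuous in $\bx$
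and $\mu>0$ on a dense set, $\Psi_\bx$ is symmetric.

\subsection{$B$-system}

The symmetry of $\Psi_B$ now follows from~\eqref{BA}. Further, $\mu_B$ for $N$ sites equals $\pi^{-2N}\mu_A$ for
$N-1$ sites, and $\mu_A(-\bx)=\mu_A(\bx)$. Put $\varphi_p(\bx)=\theta(p,-\bx)\,\varphi(p,-\bx)$.
Then~\eqref{BA} gives
\[
\Psi_B[\varphi]=\pi^{-N}\FF f,\qquad f(p,\,\cdot\,)=U_p\,\Omega\,\Psi_A[\varphi_p].
\]
The operators $\FF$, $U_p$ and $\Omega$ are unitary and $\theta$ is a symmetric phase. Hence
$\Psi_B[\varphi]\in\mathbb{H}_N$ and
\[
\langle\Psi_B[\chi]\,|\,\Psi_B[\varphi]\rangle
=\pi^{-2N}\int d^2p\;\langle\Psi_A[\chi_p]\,|\,\Psi_A[\varphi_p]\rangle
=\int\DD_B\bx\;\mu_B\,\chi^*\varphi^{\rm sym}.
\]
The theorem is proved.

\section{Summary}\label{sect:summary}

We have proved that the iterated integrals of Derkachov and Manashov are symmetric eigenfunctions of the entries
of the monodromy matrix, and we have calculated Sklyanin's measure, for any length of the chain and any spin of
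the unitary principal series. One substitution, Eq.~\eqref{four}, yields both the recurrence for the scalar
products and all the estimates. The momentum representation closes this recurrence and reduces the $B$-system to
the $A$-system. The measure is made of the factors $b(x,y)\,b(y,x)$, one for each pair of separated variables.

Completeness of the eigenfunctions is not proved in~\cite{DM} and is neither used nor reproved here. It was
established in Ref.~\cite{M}.

\appendix
\numberwithin{equation}{section}
\section{Gamma and beta functions}

Let $\alpha-\bar\alpha\in\mathbb{Z}$ and $a(\bar\alpha)=\Gamma(1-\alpha)/\Gamma(\bar\alpha)$. The reflection and
shift formulae for Euler's gamma function give
\begin{equation}\label{aprop}
a(\bar\alpha)=[-1]^\alpha a(\alpha),\qquad a(\alpha)\,a(1-\alpha)=[-1]^\alpha,\qquad
a(1+\alpha)=-\frac{a(\alpha)}{\alpha\bar\alpha}.
\end{equation}
We use two classical integrals~\cite{GGV,GGR}. For $0<\operatorname{Re}(\alpha+\bar\alpha)<2$ one has, in the
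sense of tempered distributions,
\begin{equation}\label{fourier}
[z]^{-\alpha}=\pi^{-1}[i]^{-\alpha}a(\alpha)\int d^2q\;[q]^{\alpha-1}e(qz).
\end{equation}
If $\operatorname{Re}(\alpha+\bar\alpha)$ and $\operatorname{Re}(\beta+\bar\beta)$ are positive and their sum is
less than $2$, then
\[
\int d^2t\;[t]^{\alpha-1}[1-t]^{\beta-1}=\frac{\pi\,a(\alpha+\beta)}{a(\alpha)\,a(\beta)},
\qquad\text{whence}\qquad
b(x,y)=\frac{\pi\,a(1+i(x-y))}{a(s+ix)\,a(1-s-iy)} .
\]
Let $x$ and $y$ have the parameters $(n,\nu)$ and $(n',\nu')$. By~\eqref{aprop}, up to signs independent of
$\nu,\nu'$,
\[
a(s\pm ix)=\frac{\Gamma\big(\frac{1+|n_s\pm n|}2-i(\nu_s\pm\nu)\big)}
{\Gamma\big(\frac{1+|n_s\pm n|}2+i(\nu_s\pm\nu)\big)},\qquad
a(1+i(x-y))=\frac{\Gamma\big(\frac{|n-n'|}2-i(\nu-\nu')\big)}{\Gamma\big(1+\frac{|n-n'|}2+i(\nu-\nu')\big)} .
\]
Thus $a(s\pm ix)$ and $r(x)$ are holomorphic and nonzero for $|\sigma(x)|<1/2$, and they have modulus one for
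real~$x$. For real $y$ the only singularity of $b(x,y)$ in this strip is a simple pole at $x=y$. By Stirling's
formula $r(x)^{\pm1}$ and $(x-y)\,b(x,y)$ are polynomially bounded in closed substrips. Finally,
\eqref{aprop} gives
\begin{equation}\label{bprop}
\operatorname*{Res}_{x=y}\,b(x,y)=i\pi\,[-1]^{s+iy},\qquad
b(x,y)\,b(y,x)=\frac{\pi^2}{(x-y)(\bar x-\bar y)} .
\end{equation}

\begin{thebibliography}{99}

\bibitem{Skl} E.~K.~Sklyanin, \emph{Separation of variables: new trends},
Prog. Theor. Phys. Suppl. \textbf{118} (1995) 35.

\bibitem{L93} L.~N.~Lipatov, \emph{Asymptotic behavior of multicolor QCD at high energies in connection with
exactly solvable spin models}, JETP Lett. \textbf{59} (1994) 596.

\bibitem{FK} L.~D.~Faddeev and G.~P.~Korchemsky, \emph{High energy QCD as a completely integrable model},
Phys. Lett. B \textbf{342} (1995) 311.

\bibitem{L09} L.~N.~Lipatov, \emph{Integrability of scattering amplitudes in $N=4$ SUSY},
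J. Phys. A \textbf{42} (2009) 304020.

\bibitem{DKM} S.~\'E.~Derkachov, G.~P.~Korchemsky and A.~N.~Manashov, \emph{Noncompact Heisenberg spin magnets
from high-energy QCD: I. Baxter $Q$-operator and separation of variables}, Nucl. Phys. B \textbf{617} (2001) 375,
hep-th/0107193.

\bibitem{DM} S.~\'E.~Derkachov and A.~N.~Manashov, \emph{Iterative construction of eigenfunctions of the
monodromy matrix for $SL(2,\CC)$ magnet}, J. Phys. A \textbf{47} (2014) 305204, arXiv:1401.7477.

\bibitem{M} A.~N.~Manashov, \emph{Unitarity of the SoV transform for $SL(2,\CC)$ spin chains},
SIGMA \textbf{19} (2023) 086, arXiv:2303.11461.

\bibitem{ADV} P.~V.~Antonenko, S.~\'E.~Derkachov and P.~A.~Valinevich, \emph{A-type open $SL(2,\CC)$ spin chain},
SIGMA \textbf{21} (2025) 107, arXiv:2507.09568.

\bibitem{DMV} S.~\'E.~Derkachov, A.~N.~Manashov and P.~A.~Valinevich, \emph{Gustafson integrals for $SL(2,\CC)$
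spin magnet}, J. Phys. A \textbf{50} (2017) 294007, arXiv:1612.00727.

\bibitem{BDKK} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin, \emph{Baxter operators in Ruijsenaars
hyperbolic system III. Orthogonality and completeness of wave functions}, arXiv:2307.16817.

\bibitem{D99} S.~\'E.~Derkachov, \emph{Baxter's $Q$-operator for the homogeneous XXX spin chain},
J. Phys. A \textbf{32} (1999) 5299, solv-int/9902015.

\bibitem{L98} L.~N.~Lipatov, \emph{Duality symmetry of Reggeon interactions in multicolour QCD},
Nucl. Phys. B \textbf{548} (1999) 328.

\bibitem{DKM13} S.~\'E.~Derkachov, G.~P.~Korchemsky and A.~N.~Manashov, \emph{Dual conformal symmetry on the
light-cone}, arXiv:1306.5951.

\bibitem{PG} V.~Pasquier and M.~Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel
function recursion relations}, J. Phys. A \textbf{25} (1992) 5243.

\bibitem{OSZ} N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras, \emph{Geometric RSK correspondence, Whittaker
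functions and symmetrized random polymers}, Invent. Math. \textbf{197} (2014) 361, arXiv:1210.5126.

\bibitem{GGV} I.~M.~Gelfand, M.~I.~Graev and N.~Ya.~Vilenkin, \emph{Generalized Functions, Vol.~5},
Academic Press, 1966.

\bibitem{GGR} I.~M.~Gelfand, M.~I.~Graev and V.~S.~Retakh, \emph{Hypergeometric functions over an arbitrary
field}, Russian Math. Surveys \textbf{59} (2004) 831.

\end{thebibliography}

\end{document}
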